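\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title{Optimal fractional regularity of the characteristic speed\\
for conservation laws with non-convex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the characteristic speed $f'(u)$ of a bounded entropy solution of a scalar conservation law in one space dimension. It is locally $BV$ at positive times if the flux is convex or has polynomial degeneracy, but not for every smooth flux. Marconi [J. Hyperbolic Differ. Equ. 2018] left open its optimal regularity for smooth fluxes, and suggested a logarithmic enlargement of $BV$. We solve this problem. If $f$ is of class $C^r$, $r>1$, then $f'(u)$ is locally in $BV^s$ at every positive time for all $s<1-1/r$, with no assumption of nonlinearity. The exponent $1-1/r$ is sharp. For $C^\infty$ fluxes we determine all the generalized variations which are always finite. The logarithmic one is not among them, and it fails even for Gevrey fluxes.
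\end{abstract}

\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{cl}
\left\{\begin{array}{ll}
u_t+f(u)_x=0, & x\in\R,\ t>0,\\
u(x,0)=u_0(x), & x\in\R,
\end{array}\right.
\end{equation}
with $u_0\in L^\infty(\R)$ and a flux $f\in C^1(\R)$ which need not be convex.

\begin{definition}[{\bf Entropy solution}, \cite{Kr}]
A bounded function $u\in C([0,\infty);L^1_{loc}(\R))$ is an entropy solution of \eqref{cl} if $u(\cdot,0)=u_0$ and, for every $k\in\R$,
\[
\partial_t|u-k|+\partial_x\big[\operatorname{sign}(u-k)(f(u)-f(k))\big]\le0\quad\mbox{in }\mathcal D'(\R\times(0,\infty)).
\]
\end{definition}

Such a solution exists and is unique. How much it is regularized depends on the nonlinearity of $f$, and it is not regularized at all when $f$ is affine. In that case, however, the characteristic speed $f'(u)$ is constant. One may therefore hope that $f'(u)$ has a regularity which does not depend on the shape of the flux. This paper identifies that regularity.

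\subsection*{Structure of the paper}
Sections \ref{s:convex} and \ref{s:previous} review what is known, and Section \ref{s:questions} states the questions. The results are in Section \ref{s:main}. Section \ref{s:prelim} recalls front tracking and sets up the tracing of waves. The regularity estimates are proved in Section \ref{s:proof} and the counter-examples are built in Section \ref{s:counter}. The appendix contains an interpolation lemma, which is where the smoothness exponent of the flux enters.

\subsection{Regularity in $BV$ and $BV^s$ for a convex flux}\label{s:convex}

For a uniformly convex flux, $u(\cdot,t)\in BV_{loc}$ for $t>0$ by the work of Lax \cite{Lax} and Ole\u{\i}nik \cite{Ol}. If the convexity degenerates, this fails for $u$ \cite{Ch83}, but the speed still satisfies $\partial_xf'(u)\le1/t$ \cite{Ho} and is locally $BV$. The regularity of $u$ can then be read from that of $(f')^{-1}$. This was done in \cite{BGJ,CJ} in the following spaces.

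\begin{definition}[$BV^\Phi$ and $BV^s$, \cite{MO,BGJ}]
A \emph{gauge} is a non-decreasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. For a bounded measurable function $w$ on an interval $I$, let
\[
TV^\Phi(w,I)=\sup\sum_{i=1}^n\Phi\big(|w(x_i)-w(x_{i-1})|\big),
\]
the supremum being taken over all finite families $x_0<\dots<x_n$ of Lebesgue points of $w$ in $I$. We write $w\in BV^\Phi(I)$ if it is finite. For $\Phi(z)=z^{1/s}$, $0<s\le1$, we write $TV^s$ and $BV^s$. Thus $BV^1=BV$.
\end{definition}

\subsection{Previous regularity results for a non-convex flux}\label{s:previous}

Without convexity, a shock can emit characteristics tangentially, and the one-sided inequality is lost. A smooth flux has \emph{polynomial degeneracy} if $f''$ has finitely many zeros, all of finite order. For such fluxes $f'(u(\cdot,t))\in BV_{loc}$ still holds. This is due to Cheng \cite{Ch86} for one or two inflection points, see also Dafermos \cite{Da85}, and to Marconi \cite{Ma} in general. It is a key ingredient in the rectifiability theorem of De Lellis and Rivi\`ere \cite{DR}.

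For an arbitrary smooth flux, Bianchini and Marconi \cite{BM} showed that $f'(u(\cdot,t))$ has one-sided limits everywhere. They also gave an example, with countably many inflection points, in which $f'(u)\notin BV_{loc}$. Marconi \cite{Ma} gave such an example with one flat inflection point. He also proved that $u(\cdot,t)\in BV^\Psi_{loc}$ if $f$ is affine on no interval. The gauge $\Psi$ depends on $f$ and can be arbitrarily flat, so this gives no space for $f'(u)$ common to all smooth fluxes.

\subsection{Questions on the regularity of the characteristic speed}\label{s:questions}

The optimal regularity of $f'(u)$ for smooth $f$ without polynomial degeneracy is stated as an open problem in the introduction of \cite{Ma}. On the basis of the two examples above, it is suggested there that the right space could be
\begin{equation}\label{guess}
f'(u)\in L^1\big(\R^+;BV^\Phi(\R)\big),\qquad\mbox{where }\Phi(-x\log x)=x\mbox{ near }0 .
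\end{equation}
Near $0$, this gauge is comparable to the member $\Phi_1$ of the family
\[
\Phi_\beta(z)=\frac{z}{\log^\beta(e+1/z)},\qquad\beta>0 .
\]

\begin{question}\label{q1}
Does \eqref{guess} hold for every smooth flux, at least locally in time?
\end{question}
\begin{question}\label{q2}
For which gauges $\Phi$ is $f'(u(\cdot,t))\in BV^\Phi_{loc}$ for all smooth fluxes and all bounded data?
\end{question}
\begin{question}\label{q3}
What is the best fractional exponent when the flux has finite smoothness?
\end{question}

We answer Question \ref{q1} in the negative, give a necessary and sufficient condition for Question \ref{q2}, and find the critical exponent in Question \ref{q3}.

\section{Main Results}\label{s:main}

Write a real number $r>1$ as $r=d+\alpha$ with $d\ge1$ an integer and $0<\alpha\le1$. We say that $f\in C^r$ if $f^{(d)}$ is locally $\alpha$-H\"older continuous. For $\kappa>1$, we say that $f$ is in the Gevrey class $G^\kappa$ if on each compact set $|f^{(n)}|\le B^{n+1}(n!)^\kappa$ for some $B$ and all $n$.

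\begin{theorem}[{\bf Smoothing effect for $C^r$ fluxes}]\label{t:Cr}
Let $f\in C^r$, $r>1$, and let $0<s<1-1/r$. Let $u$ be the entropy solution of \eqref{cl} with $\|u_0\|_\infty\le M$. Then for all $T>0$ and $R>0$,
\[
TV^s\big(f'(u(\cdot,T)),(-R,R)\big)\le C_{f,M,s}\Big(1+\frac RT\Big).
\]
\end{theorem}

\begin{theorem}[{\bf Smoothing effect for Gevrey fluxes}]\label{t:Gevrey}
If $f\in G^\kappa$ and $\beta>\kappa+5$, the same estimate holds for $TV^{\Phi_\beta}$, with a constant $C_{f,M,\beta}$.
\end{theorem}

\begin{remark}
The flux may have affine parts and infinitely many inflection points. The estimates hold at every positive time, with the same dependence on $T$ as in the convex case.
\end{remark}

\begin{theorem}[{\bf Blow-up beyond the critical regularity}]\label{t:counter}
In each case below there are a flux $f$, affine on no subinterval of $[0,1]$, and a compactly supported $u_0$ with values in $[0,1]$, such that the entropy solution has the stated property for almost every $t\in(0,1)$.
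\begin{enumerate}
\item Given $r>1$: $f\in C^r$ and $f'(u(\cdot,t))\notin BV^s(0,1)$ for all $s>1-1/r$.
\item Given a gauge with $\limsup_{z\to0}\Phi(z)/z^q=\infty$ for every $q>1$: $f\in C^\infty$ and $f'(u(\cdot,t))\notin BV^\Phi(0,1)$.
\item Given $\kappa>1$: $f\in G^\kappa$ and $f'(u(\cdot,t))\notin BV^{\Phi_\beta}(0,1)$ for all $\beta<\kappa$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:Cr} with $r$ large and the second case of Theorem \ref{t:counter} give the following.

\begin{corollary}[{\bf Optimal regularity for smooth fluxes}]
For a gauge $\Phi$ the following are equivalent.
\begin{enumerate}
\item For all $f\in C^\infty$ and $u_0\in L^\infty$, $f'(u(\cdot,t))\in BV^\Phi_{loc}(\R)$ for every $t>0$.
\item The same holds for almost every $t>0$.
\item $\Phi(z)=O(z^q)$ as $z\to0$, for some $q>1$.
\end{enumerate}
\end{corollary}

So for smooth fluxes the optimal space is $\bigcap_{s<1}BV^s_{loc}$. By the third case of Theorem \ref{t:counter}, \eqref{guess} fails in every Gevrey class $G^\kappa$ with $\kappa>1$. In contrast, an analytic flux gives $BV$ by \cite{Ma}.

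\begin{remark}
We do not decide the endpoint $s=1-1/r$, nor the range $\kappa\le\beta\le\kappa+5$ for Gevrey fluxes. Our counter-examples have infinitely many inflection points, and we do not know whether \eqref{guess} holds locally in time when there are finitely many.
\end{remark}

\section{Preliminaries}\label{s:prelim}

Replacing $u$ by $u/M$ and $f$ by $f(M\cdot)/M$, we assume $|u_0|\le1$. Let $L=\max_{[-1,1]}|f'|$.

\subsection{Front tracking}

Let $g=g_\nu$ be the piecewise affine interpolation of $f$ on the grid $2^{-\nu}\mathbb Z\cap[-1,1]$. For every $\e>0$ and all large $\nu$,
\begin{equation}\label{eps}
|g'(k\pm)-f'(k)|\le\e\quad\mbox{on }[-1,1].
\end{equation}
We write $g[k,k']=(g(k')-g(k))/(k'-k)$.

\begin{theorem}[\cite{Da72}, {\cite[Chapter 2]{HR}}]\label{t:ft}
Let $v_0^\nu$ be a compactly supported step function with values in the grid. The entropy solution $v=v^\nu$ with flux $g_\nu$ and datum $v_0^\nu$ is piecewise constant, with finitely many straight fronts and interactions in bounded time. If $v_0^\nu\to u_0$ in $L^1$, then $v^\nu(\cdot,t)\to u(\cdot,t)$ in $L^1$ for every $t>0$.
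\end{theorem}

We recall the structure of $v$. A \emph{state} is one of the constant pieces between consecutive fronts, and we denote it by its value. A front with left and right states $a,b$ has speed $\sigma=g[a,b]$. It is \emph{positive} if $a<b$, and then the graph of $g$ lies above its chord. It is \emph{negative} if $a>b$, and then the graph lies below the chord. In both cases
\begin{equation}\label{lax}
f'(a)+\e\ge\sigma\ge f'(b)-\e .
\end{equation}

At an interaction the incoming speeds decrease from left to right. Let $v_l,v_r$ be the two outer states. The outgoing fronts form a \emph{fan}, given by the maximal affine pieces of the convex envelope of $g$ on $[v_l,v_r]$ if $v_l<v_r$, and of the concave envelope on $[v_r,v_l]$ if $v_l>v_r$. The intermediate states of the fan are said to be \emph{born} at the interaction. If $p$ is born in an increasing fan, there is $\sigma$ with
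\begin{equation}\label{support}
g(k)\ge g(p)+\sigma(k-p)\ \mbox{ on }[v_l,v_r],\qquad|\sigma-f'(p)|\le\e .
\end{equation}
At time $0$ and at interaction times, we always consider the outgoing fronts and the states between them.

\subsection{Waves and tubes}

We use wave tracing, which goes back to Liu \cite{Liu}, in a form close to \cite{BMo,BM}. A \emph{wave} is a pair consisting of a front and a \emph{level} $k$, not in the grid, lying between its two states. Its sign is that of the front. At a fixed time, the waves are ordered as they are met along the graph of $v(\cdot,t)$ with its jumps filled in.

At an interaction, the parent of an outgoing wave is the first incoming wave with the same level. This map preserves level, sign and order. Hence each wave at time $T$ has an ancestor at each earlier time, and the ancestors move along a Lipschitz curve $X(t)$. We identify a wave with its ancestors.

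For each level $k$, define the Lipschitz function
\[
V_k(x,t)=\int_{-\infty}^xv(\xi,t)\,d\xi-kx+(g(k)-g(0))t .
\]
It satisfies $\partial_xV_k=v-k$ and $\partial_tV_k=g(k)-g(v)$.

\begin{lemma}\label{l:pot}
For a wave of level $k$, the function $t\mapsto V_k(X(t),t)$ is non-decreasing if the wave is positive, and non-increasing if it is negative.
\end{lemma}
\begin{proof}
On a front with left state $a$ and speed $\sigma$, its derivative is $g(k)-g(a)-\sigma(k-a)$. This is the height of the graph of $g$ above the chord.
\end{proof}

Let $W_-$ precede $W_+$ at time $T$. Denote their levels by $k_\pm$ and their curves by $X_\pm$. The \emph{tube} $[W_-,W_+]$ consists, at each time $t\le T$, of these two waves and of the waves and states between them. Let $K(t)$ be the closure of the set of levels of its waves, and $D(t)$ the closure of the set of levels of its negative waves. Then $K(t)$ is an interval, $D(t)$ is a finite union of non-degenerate closed intervals, and both sets shrink as $t$ increases. Let $J(k,t)$ be the component of $D(t)$ containing $k$, with $J(k,t)=\{k\}$ if $k\notin D(t)$.

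\begin{lemma}\label{l:levels}
\begin{enumerate}
\item If $k_-\le k_+$, the levels of the positive waves of the tube are dense in $K(t)$.
\item Between two waves of the tube with levels $j$ and $k$, the function $v(\cdot,t)$ takes values in the convex hull of $J(j,t)\cup J(k,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Inside the tube, the filled graph is a continuous path from $k_-$ to $k_+$. If $k_-\le k_+$, it crosses upward every level in the interior of its range, except possibly $k_\pm$. This proves the first claim. If the path left the convex hull between the two waves, it would have to come back. It would then cross downward all levels just outside one end of the hull. This contradicts the definition of $J(\cdot,t)$, since $D(t)$ is closed.
\end{proof}

\section{Proof of main results}\label{s:proof}

A \emph{drop of size $>z$} of a function $w$ is a pair $x<x'$ of Lebesgue points with $w(x)-w(x')>z$. Drops are \emph{non-overlapping} if the open intervals $(x,x')$ are disjoint. Theorems \ref{t:Cr} and \ref{t:Gevrey} follow from a bound on the number of drops of the speed.

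Fix $y,\mu,\rho\in(0,1]$ and assume the following on $[-1,1]$.
\begin{description}
\item[(H1)] If $I$ is a non-degenerate interval and $|f(k)-\sigma k-b|\le\mu y|I|$ on $I$ for some $\sigma,b\in\R$, then $|f'-\sigma|\le y$ at all points within distance $\mu|I|$ of $I$.
\item[(H2)] $|f'(k)-f'(k')|\le y/4$ whenever $|k-k'|\le2\rho$.
\end{description}
Let $m$ be the smallest integer with $m>2\log_2(2/\rho)$.

\begin{proposition}[{\bf Number of drops}]\label{p:drops}
Under (H1) and (H2), the number of non-overlapping drops of size $>14y$ of $f'(u(\cdot,T))$ in $(-R,R)$ is at most
\[
8+\frac{320\,(m+3)^2\,(2R+4LT)}{\mu yT}.
\]
\end{proposition}

As in \cite{Ch86,Ma}, the principle is that oscillations need room. Lemma \ref{l:room} below is a two-level variant of the length estimate of \cite{Ma}. The main point is that a thin tube contains at most six drops, however many inflection points the flux has.

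In Sections \ref{s:neg}--\ref{s:count}, $v$ is a front tracking solution satisfying \eqref{eps} with $\e=\mu y/40$. Set
\[
\tau=\frac T{m+2},\qquad t_i=i\tau,\qquad\ell=\frac{\mu y\tau}{40}.
\]
A tube is \emph{thin} if $X_+(t_i)-X_-(t_i)\le\ell$ for $0\le i\le m+2$. Let $\sigma_i$ be the mean speed of $X_-$ on $[t_i,t_{i+1}]$. Any curve contained in a thin tube has mean speed within $\ell/\tau=\e$ of $\sigma_i$ on this interval. We write $J_i(k)=J(k,t_i)$.

The change $v\mapsto-v$, $f\mapsto-f(-\,\cdot)$ preserves the speeds and the hypotheses. So \emph{we may assume that the thin tube under study has $k_-\le k_+$}.

\subsection{The flux near the levels of negative waves}\label{s:neg}

\begin{lemma}\label{l:room}
Let $i<m$, $j\in D(t_{i+1})$ and $k\in K(t_{i+1})$. Then
\begin{equation}\label{room}
f(j)-f(k)-\sigma_i(j-k)\le\frac{\mu y}{10}\,E,\qquad E:=|j-k|+|J_i(j)|+|J_i(k)| .
\end{equation}
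\end{lemma}
\begin{proof}
We have $|J_i(k')|\le|J_i(k)|$ for $k'$ close to $k$, and likewise for $j$. By density and Lemma \ref{l:levels}, we may thus suppose that at time $t_{i+1}$ the tube contains a negative wave of level $j$ and a positive wave of level $k$. Let $X$ and $X'$ be their curves. By Lemma \ref{l:pot}, the function
\[
V_j(X(t),t)-V_k(X'(t),t)=\int_{X'(t)}^{X(t)}(v-j)\,dx-(j-k)X'(t)+(g(j)-g(k))t
\]
is non-increasing. By Lemma \ref{l:levels}, the integral is at most $\ell E$ in absolute value at $t_i$ and at $t_{i+1}$. Moreover $|X'(t_{i+1})-X'(t_i)-\sigma_i\tau|\le\ell$. Therefore
\[
g(j)-g(k)-\sigma_i(j-k)\le3\ell E/\tau=3\e E .
\]
Replacing $g$ by $f$ costs at most $\e E$, and $4\e=\mu y/10$.
\end{proof}

Put $\lambda_i(k)=\max\{|J_i(k)|,\rho\}$. It is non-increasing in $i$ and lies in $[\rho,2]$. Call an index $i<m$ \emph{good for $k$} if $\lambda_{i+1}(k)\ge\lambda_i(k)/2$. At most $\log_2(2/\rho)$ indices are not good for $k$. By the choice of $m$, any two levels have a common good index.

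\begin{lemma}\label{l:flat}
Let $p\in D(t_{i+1})$ and let $i$ be good for $p$. Assume that $|J_{i+1}(p)|\ge\rho$, or that $W_-$ and $W_+$ are positive. Then $|f'-\sigma_i|\le y$ at all points within distance $\mu\lambda_{i+1}(p)$ of $J_{i+1}(p)$.
\end{lemma}
\begin{proof}
Let $I=J_{i+1}(p)$. If $|I|\ge\rho$, then $|J_i(p)|\le2|I|$. Applying \eqref{room} to all pairs $j,k\in I$ shows that the oscillation of $f(k)-\sigma_ik$ on $I$ is at most $\mu y|I|/2$. The claim follows from (H1).

If $|I|<\rho$, then $|J_i(p)|\le2\rho$. Take a negative wave with level in $I$ at time $t_{i+1}$. As $W_\pm$ are positive, the negative fronts which carry it during $[t_i,t_{i+1}]$ lie entirely in the tube. Their states therefore belong to $J_i(p)$. By (H2) and \eqref{eps}, their speeds are within $y/4+\e$ of $f'(p)$. Hence $|f'(p)-\sigma_i|\le y/4+2\e$, and we conclude by (H2).
\end{proof}

\begin{lemma}[A common supporting slope]\label{l:slope}
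Assume that $W_\pm$ are positive and $D(t_m)\ne\emptyset$. There is $\bar\sigma\in\R$ such that, for all $j\in D(t_m)$ and $k\in K(t_m)$, we have $|f'(j)-\bar\sigma|\le2y$ and
\begin{equation}\label{slope}
g[k,j]\le\bar\sigma+5y\ \mbox{ if }k<j,\qquad g[j,k]\ge\bar\sigma-5y\ \mbox{ if }k>j .
\end{equation}
In particular, from time $t_m$ on, every negative front of the tube has speed within $5y$ of $\bar\sigma$.
\end{lemma}
\begin{proof}
Let $i$ be good for $j$ and $k$, and put $\lambda=\max\{\lambda_{i+1}(j),\lambda_{i+1}(k)\}$. We claim that
\begin{equation}\label{claim}
f(j)-f(k)-\sigma_i(j-k)\le y|j-k| .
\end{equation}
If $|j-k|>\mu\lambda$, then $E\le|j-k|+4\lambda\le5|j-k|/\mu$, and \eqref{claim} follows from \eqref{room}. Suppose $|j-k|\le\mu\lambda$. If $\lambda=\lambda_{i+1}(j)$, take $p=j$. Otherwise $\lambda_{i+1}(k)>\rho$, so $k\in D(t_{i+1})$, and we take $p=k$. Lemma \ref{l:flat} gives $|f'-\sigma_i|\le y$ between $j$ and $k$, which proves \eqref{claim}.

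Lemma \ref{l:flat} also gives $|f'(j)-\sigma_i|\le y$, and $|f'(k)-\sigma_i|\le y$ if $k\in D(t_m)$. So the oscillation of $f'$ on $D(t_m)$ is at most $2y$. Let $\bar\sigma$ be any value of $f'$ on $D(t_m)$. Then $|\sigma_i-\bar\sigma|\le3y$, and \eqref{claim} and \eqref{eps} yield \eqref{slope}. Both states of a negative front are in $D(t_m)$, so both inequalities apply to its speed.
\end{proof}

\subsection{States born inside a tube and on its boundary}\label{s:born}

In this subsection the tube is thin and $W_\pm$ are positive. We say that a state of the tube is born \emph{on the right boundary} if its fan contains $W_+$, \emph{on the left boundary} if its fan contains $W_-$, and \emph{inside} otherwise. In the last case all the incoming fronts lie in the tube.

\begin{lemma}\label{l:inside}
If a state $p$ is born inside the tube at a time $t$, then one of the incoming fronts is negative. If moreover $t>t_m$, then $|f'(p)-\bar\sigma|\le6y$.
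\end{lemma}
\begin{proof}
If all incoming fronts are positive, their chords form a concave polygonal line below the graph of $g$. Then the graph lies above the chord from $v_l$ to $v_r$, and no state is born. This proves the first assertion.

Let $t>t_m$. If the fan is decreasing, then $p\in D(t_m)$ and Lemma \ref{l:slope} applies. Otherwise take $\sigma$ as in \eqref{support}. We show that $\sigma\le\bar\sigma+5y$. If some $j\in D(t_m)$ lies in $(p,v_r]$, then $\sigma\le g[p,j]\le\bar\sigma+5y$ by \eqref{slope}.

Suppose there is no such point, and let $j\in D(t_m)$ be the right state of the last incoming negative front. The incoming fronts after it are positive. Hence $j\le v_r$, and so $j\le p$. These fronts are slower than the negative one, so their speeds are less than $\bar\sigma+5y$. Their chords form a polygonal line on $[j,v_r]$ which lies below the graph of $g$ and meets it at $v_r$. Therefore $\sigma\le g[p,v_r]\le\bar\sigma+5y$.

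The bound $\sigma\ge\bar\sigma-5y$ follows in the same way, using $[v_l,p)$ and the first incoming negative front. We conclude by \eqref{support}.
\end{proof}

\begin{lemma}\label{l:boundary}
Let $p$ be born on the right boundary. As long as this state survives, any two states $p',p''$ of the tube which follow it in this order satisfy $f'(p')\le f'(p'')+2\e$. If $p$ is born on the left boundary, the same holds for the states of the tube which precede it.
\end{lemma}
\begin{proof}
We treat the right boundary, the other case being symmetric. The fan contains the positive wave $W_+$, so it is increasing. At birth, all waves between $p$ and $W_+$ are thus positive. This remains true later, since a wave has the sign of its ancestors. Hence $p<p'<p''<k_+$.

Let $h$ be the convex envelope of $g$ on $[p,k_+]$. We claim that $h=g$ at every state between $p$ and $W_+$. At birth this follows from \eqref{support}. Consider a later interaction which creates such a state $q$. By induction, $h=g$ at its left outer state $v_l\ge p$. Also $h=g$ at $v_*=\min\{v_r,k_+\}$, since $v_*$ is either an older state of the tube or an endpoint. Therefore $h$ coincides on $[v_l,v_*]$ with the convex envelope of $g$ on this interval. By \eqref{support}, this envelope touches $g$ at $q$. The claim is proved.

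At the contact points $p'<p''$ we have $g'(p'-)\le h'(p'-)\le h'(p''+)\le g'(p''+)$, and \eqref{eps} finishes the proof.
\end{proof}

\subsection{Counting the drops}\label{s:count}

\begin{lemma}\label{l:six}
At time $T$, a thin tube contains at most six non-overlapping drops of $f'(v)$ of size $>14y$.
\end{lemma}
\begin{proof}
\textbf{Case (i): $W_\pm$ are positive.} We first choose an index $i$ and a speed $\bar\sigma$. If $D(t_{m+1})\ne\emptyset$, let $i=m$ and take $\bar\sigma$ from Lemma \ref{l:slope}. Some negative wave stays in the tube during $[t_m,t_{m+1}]$, so $|\sigma_m-\bar\sigma|\le5y+\e$. If $D(t_{m+1})=\emptyset$, let $i=m+1$ and $\bar\sigma=\sigma_{m+1}$. By Lemma \ref{l:inside}, no state is then born inside the tube after $t_i$. In both cases $|\sigma_i-\bar\sigma|\le6y$, and every state $p$ born inside after $t_i$ has $|f'(p)-\bar\sigma|\le6y$.

Let $p$ be a state of the tube at time $T$ with $f'(p)>\bar\sigma+7y$. Follow backward in time the front on its left. When this front issues from an interaction, either $p$ is born there, or $p$ is the right outer state and we continue along the last incoming front. The resulting curve stays in the tube. By \eqref{lax}, its speed exceeds $\bar\sigma+7y-\e$, which is larger than $\sigma_i+\e$. So it cannot extend over $[t_i,t_{i+1}]$. Hence $p$ is born after $t_i$, and necessarily on a boundary. If $f'(p)<\bar\sigma-7y$, following the front on the right of $p$ gives the same conclusion.

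Among the states with $|f'(p)-\bar\sigma|>7y$, let $p_-$ be the last one born on the left boundary and $p_+$ the first one born on the right boundary, when they exist. By Lemma \ref{l:boundary}, there is no drop of size $>14y$ among the states before $p_-$, nor among those after $p_+$. All the remaining states, except $p_\pm$, have $|f'(p)-\bar\sigma|\le7y$. So each drop starts at, ends at, or passes over $p_-$ or $p_+$. There are at most four of them.

\medskip\noindent
\textbf{Case (ii): the general case.} The oscillation of $f'$ on each $J_m(k)$ is at most $2y$. This follows from (H2) if $|J_m(k)|<\rho$, and otherwise from Lemma \ref{l:flat} at an index which is good for $k$. By Lemma \ref{l:levels}, there is therefore no drop of size $>14y$ between two waves of the tube with the same level. This settles the case $k_-=k_+$.

If $k_-<k_+$, let $W_-'$ be the last wave of the tube with level $k_-$ at time $T$. Let $W_+'$ be the first wave after it with level $k_+$. Both are positive, and $[W_-',W_+']$ is thin. It contains at most four drops by Case (i). There is none in $[W_-,W_-']$ or in $[W_+',W_+]$, and at most two pass over $W_\pm'$.
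\end{proof}

\begin{proof}[Proof of Proposition \ref{p:drops}]
By finite speed of propagation we may assume that $u_0$ and the $v_0^\nu$ vanish outside $[-R-LT,R+LT]$. Up to time $T$, all fronts then lie in an interval of length $\Lambda=2R+4LT$.

Suppose that $f'(u(\cdot,T))$ has $N$ non-overlapping drops of size $>14y$. Their endpoints are Lebesgue points, and $f'(v^\nu(\cdot,T))\to f'(u(\cdot,T))$ in $L^1$ by Theorem \ref{t:ft}. So $f'(v^\nu(\cdot,T))$ also has $N$ such drops for large $\nu$. Choose a wave $W_n$ inside the $n$-th drop. Each tube $[W_{8n+1},W_{8n+9}]$ contains seven drops, so it is not thin. Its width exceeds $\ell$ at one of the $m+3$ times $t_i$. At each time, the widths of these tubes add up to at most $\Lambda$. Therefore
\[
\Big\lfloor\frac{N-1}8\Big\rfloor\le\frac{(m+3)\Lambda}{\ell}\le\frac{40(m+3)^2\Lambda}{\mu yT}.\qedhere
\]
\end{proof}

\subsection{Smoothing effect for $C^r$ and Gevrey fluxes}

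\begin{proof}[Proof of Theorems \ref{t:Cr} and \ref{t:Gevrey}]
Let $w=f'(u(\cdot,T))$ on $(-R,R)$. Let $N^-(z)$ be the maximal number of non-overlapping drops of $w$ of size $>z$. Let $N(z)$ be the maximal number of non-overlapping increments of either sign with size $>z$.

Given $n$ non-overlapping increments of size $>2z$, there are Lebesgue points $x_0<\dots<x_n$ with $|w(x_i)-w(x_{i-1})|>z$ for all $i$. Indeed, start from the left end of the first increment. At each step, one of the two ends of the next increment has a value differing from the current one by more than $z$. Along this chain the rises exceed the drops by at most $2L$ in total. Hence
\begin{equation}\label{chain}
zN(2z)\le2L+2zN^-(z)+2\int_z^{2L}N^-(\zeta)\,d\zeta .
\end{equation}
Sorting the increments by size also gives
\begin{equation}\label{dyadic}
TV^\Phi(w,(-R,R))\le\sum_{n\ge0}\Phi(2^{1-n}L)\,N(2^{-n}L).
\end{equation}

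Since $f'$ is H\"older continuous, (H2) holds with $\rho$ a constant times a power of $y$. So $m\le C\log(e+1/y)$. If $f\in C^r$, Lemma \ref{l:interp} gives (H1) with $\mu=c\,y^{1/(r-1)}$. By Proposition \ref{p:drops} and \eqref{chain}, for $0<z\le2L$,
\[
N^-(z)+N(z)\le C\Big(1+\frac RT\Big)z^{-r/(r-1)}\log^2(e+1/z).
\]
The series \eqref{dyadic} then converges for $\Phi(z)=z^{1/s}$ with $1/s>r/(r-1)$. This proves Theorem \ref{t:Cr}.

If $f\in G^\kappa$, Lemma \ref{l:interp} gives $\mu=c\log^{-\kappa-1}(e+1/y)$. Thus
\[
N^-(z)\le C\Big(1+\frac RT\Big)\frac{\log^{\kappa+3}(e+1/z)}z,\qquad
N(z)\le C\Big(1+\frac RT\Big)\frac{\log^{\kappa+4}(e+1/z)}z .
\]
Now \eqref{dyadic} converges for $\Phi_\beta$ with $\beta>\kappa+5$.
\end{proof}

\section{Construction of counter-examples}\label{s:counter}

As in \cite{BM,Ma}, we put together infinitely many independent blocks. Our block has a flux with small amplitude and fast oscillations. The small amplitude keeps the oscillations of the solution alive. The entropy condition then forces the solution to take values at which the flux is steep.

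We use the following classical fact \cite{Vo}. If $u_0\in BV_{loc}$, then $u(\cdot,t)\in BV_{loc}$, and for almost every $t$ each jump $(a,b)$ of $u(\cdot,t)$ satisfies Ole\u{\i}nik's condition: the graph of $f$ lies above the chord if $a<b$, and below it if $a>b$. In particular, the slope $\sigma$ of the chord satisfies $f'(a)\ge\sigma\ge f'(b)$.

\begin{lemma}[Building block]\label{l:block}
Let $f(k)=\eta\cos(k/\delta)$ on a closed interval $I$ of length $\lambda>4\pi\delta$, with $\eta,\delta>0$. Divide $\R$ into cells of length $8\eta/\lambda$. Let $w$ be the entropy solution whose datum equals $\min I$ and $\max I$ on alternate cells, called low and high. Then for almost every $t\in(0,1)$, the function $f'(w(\cdot,t))$ has an increment of size $>\eta/(4\delta)$ in each group of three consecutive cells low, high, low.
\end{lemma}
\begin{proof}
The solution takes values in $I$, so $|f(w)|\le\eta$. The mean of $w$ over a cell therefore changes by at most $\lambda/4$ up to time $1$. Fix a time at which all jumps satisfy Ole\u{\i}nik's condition. The three cells contain continuity points $x_1<x_2<x_3$ with
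\[
w(x_2)-w(x_1)>2\pi\delta,\qquad w(x_2)-w(x_3)>2\pi\delta .
\]
Let $S$ be the set of one-sided limits of $w$ at points of $[x_1,x_3]$.

Suppose that an upward jump has a minimum point of $f|_I$ in its interior. Its chord is then at most $-\eta$ at that point, so $f=-\eta$ at both ends of the jump. Likewise, if a downward jump has a maximum point in its interior, then $f=\eta$ at both ends. Between $x_1$ and $x_2$ the solution crosses a minimum point upward, and between $x_2$ and $x_3$ it crosses a maximum point downward. Hence $S$ contains a point where $f=-\eta$ and a point where $f=\eta$. At these points $f'=0$.

Assume that $|f'|\le\eta/(4\delta)$ on $S$. Then $|f|\ge0.96\,\eta$ on $S$. Since $f(w)$ takes both signs, there is a jump of $w$ at which $f(w)$ changes sign. By the previous paragraph, this jump has size at most $2\pi\delta$. The slope of its chord thus satisfies
\[
|\sigma|\ge\frac{1.92\,\eta}{2\pi\delta}>\frac{\eta}{4\delta}.
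\]
This contradicts $f'(a)\ge\sigma\ge f'(b)$. So $S$ also contains a point with $|f'|>\eta/(4\delta)$. The points of $S$ are limits of values of $w$ at nearby continuity points, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
\textbf{Step 1: the flux and the data.} Take a smooth function $\chi$ with $0\le\chi\le1$, vanishing outside $(1,2)$, equal to $1$ on $[4/3,5/3]$, and positive and analytic on $(1,4/3)$ and $(5/3,2)$. In the third case we take $\chi\in G^{\kappa'}$ for some $\kappa'\in(1,\kappa)$. The usual cut-off built from a primitive of $\exp(-(\xi(1-\xi))^{-1/(\kappa'-1)})$ has these properties. Let
\[
f(k)=\sum_{j\ge1}\eta_j\,\chi(2^jk)\cos(k/\delta_j),\qquad y_j=\eta_j/\delta_j,\qquad I_j=2^{-j}[4/3,5/3].
\]
The terms have disjoint interiors of supports. On each of the three pieces of $(2^{-j},2^{1-j})$, $f$ is analytic and not affine. So $f$ is affine on no subinterval of $[0,1]$.

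The positive numbers $\eta_j,\delta_j$ are chosen in Step 3. They will satisfy
\begin{equation}\label{small}
\delta_j\le2^{-j}/40,\qquad(1+\|\chi'\|_\infty)\,y_j\le2^{-j}/100 .
\end{equation}
Then $|I_j|>4\pi\delta_j$, and $|f'|\le2^{-j}/10$ on $[0,2^{1-j}]$. Let $w_j$ be the solution of Lemma \ref{l:block} for $I_j$. Its cells have length $\ell_j=24\cdot2^j\eta_j\le2^{-j}/100$. Define
\[
u_0(x)=w_j(x,0)\ \mbox{ for }x\in(2^{-j},2^{1-j}),\qquad u_0=0\ \mbox{ outside }(0,1).
\]

\medskip\noindent
\textbf{Step 2: the lower bound.} Let $u^j$ be the solution with datum $u_0\mathbf 1_{\{x<2^{1-j}\}}$, so that $u^1=u$. The solutions $u^j$, $u^{j+1}$ and $w_j$ take values in $[0,2^{1-j}]$, where the speed is at most $2^{-j}/10$. Let $t\le1$. By finite speed of propagation, $u^j=u^{j+1}$ for $x<0.9\cdot2^{-j}$. By induction, $u=u^j$ for $x<1.8\cdot2^{-j}$. Also $u^j=w_j$ for $1.1<2^jx<1.9$. Hence
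\[
u=w_j\quad\mbox{for }1.1<2^jx<1.8,\quad t\le1 .
\]
This interval contains at least $2^{-j}/(8\ell_j)$ disjoint groups of cells low, high, low. By Lemma \ref{l:block}, for almost every $t\in(0,1)$, every $j$ and every gauge $\Phi$,
\begin{equation}\label{lower}
TV^\Phi\big(f'(u(\cdot,t)),(0,1)\big)\ge\frac{4^{-j}}{200}\,\frac{\Phi(y_j/4)}{\eta_j}.
\end{equation}

\medskip\noindent
\textbf{Step 3: the parameters.} In each case $\eta_j$ is a function of $\delta_j$ such that $y_j\to0$ as $\delta_j\to0$, so \eqref{small} holds for small $\delta_j$. The $n$-th derivative of the $j$-th term of $f$ is bounded by $C_n\eta_j\delta_j^{-n}$. Below, $c_j>0$ denotes constants independent of $\delta_j$.

\begin{enumerate}
\item Take $\eta_j=\delta_j^r/j$. The $j$-th term has $C^r$ norm $O(1/j)$, so $f\in C^r$. For $\Phi(z)=z^{1/s}$, the right side of \eqref{lower} is $c_j\delta_j^{(r-1)/s-r}$, and the exponent is negative when $s>1-1/r$. Choose $\delta_j$ so small that this is at least $j$ for $s=s_j:=1-1/r+1/(rj)$. The same bound then holds for all $s\ge s_j$.

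\item Take $\eta_j=\delta_j^{j+1}$. Then $f\in C^\infty$, and the right side of \eqref{lower} is $c_j\Phi(y_j/4)/y_j^{1+1/j}$. By the assumption on $\Phi$, it is at least $j$ for suitable arbitrarily small $\delta_j$.

\item Take $\eta_j=\exp(-2\kappa\delta_j^{-1/\kappa})$. From $x^n\le n!\,e^x$ we get $\delta_j^{-n}\le(n!)^\kappa\eta_j^{-1/2}$. Since $\kappa'<\kappa$, the $n$-th derivative of $\chi(2^j\cdot)$ is at most $C_j(n!)^\kappa$, with $C_j$ independent of $n$. By the Leibniz rule, the $n$-th derivative of the $j$-th term is at most $C_j\eta_j^{1/2}2^n(n!)^\kappa$. If $C_j\eta_j^{1/2}\le1/j$, then $f\in G^\kappa$. For $\Phi=\Phi_\beta$, the right side of \eqref{lower} is at least $c_j\delta_j^{\beta/\kappa-1}$. Choose $\delta_j$ so small that this is at least $j$ for $\beta=\kappa-1/j$. The same bound then holds for smaller $\beta$.
\end{enumerate}
Letting $j\to\infty$ in \eqref{lower} completes the proof.
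\end{proof}

\appendix
\section{Control of the speed by the flatness of the flux}

The following lemma is an interpolation inequality of Landau--Kolmogorov type. We use two classical facts about a polynomial $P$ of degree at most $d$ on an interval $A$ \cite{Ri}. The first is Markov's inequality $\max_A|P'|\le2d^2|A|^{-1}\max_A|P|$. The second is Chebyshev's bound: within distance $|A|/d^2$ of $A$,
\[
|P|\le T_d(1+2/d^2)\max_A|P|\le4\max_A|P|,
\]
where $T_d$ is the Chebyshev polynomial.

\begin{lemma}\label{l:interp}
Let $0<y\le1$. Hypothesis (H1) holds with $\mu=c\,y^{1/(r-1)}$ if $f\in C^r$, and with $\mu=c\log^{-\kappa-1}(e+1/y)$ if $f\in G^\kappa$. Here $c>0$ does not depend on $y$.
\end{lemma}
\begin{proof}
Suppose that $d\ge1$ and $\delta\in(0,1]$ have the following property. On each subinterval of $[-1,1]$ of length at most $2\delta$, there is a polynomial $Q$ of degree at most $d$ with
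\begin{equation}\label{taylor}
|f'-Q'|\le\frac y{100d^2}.
\end{equation}
We show that (H1) holds with $\mu=\delta/(100d^2)$. Let $I,\sigma,b$ be as in (H1), and let $k_0$ be within distance $\mu|I|$ of $I$. Choose an interval $A\subset I$ of length $\delta|I|/2$ within distance $\mu|I|\le|A|/d^2$ of $k_0$. Take $Q$ as in \eqref{taylor} on the convex hull of $A\cup\{k_0\}$, equal to $f$ at a point of $A$. On $A$,
\[
|Q(k)-\sigma k-b|\le\mu y|I|+\frac{y|A|}{100d^2}=\frac{3y|A|}{100d^2}.
\]
Markov's inequality gives $|Q'-\sigma|\le6y/100$ on $A$. Chebyshev's bound gives $|Q'(k_0)-\sigma|\le24y/100$. Hence $|f'(k_0)-\sigma|\le y$.

It remains to verify \eqref{taylor}, with $Q$ a Taylor polynomial. If $f\in C^r$ with $r=d+\alpha$, then $|f'-Q'|\le C\delta^{r-1}$, and we take $\delta=c\,y^{1/(r-1)}$. If $f\in G^\kappa$ with constant $B\ge1$, take $\delta=d^{1-\kappa}/(8B)$. Then
\[
|f'-Q'|\le B^{d+2}\,((d+1)!)^\kappa\,\frac{(2\delta)^d}{d!}\le B^2(d+1)^\kappa4^{-d},
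\]
and \eqref{taylor} holds with $d=\lceil C\log(e+1/y)\rceil$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} S. Bianchini and E. Marconi, On the structure of $L^\infty$-entropy solutions to scalar conservation laws in one-space dimension, {\it Arch. Ration. Mech. Anal.} 226 (2017), 441--493.

\bibitem{BMo} S. Bianchini and S. Modena, On a quadratic functional for scalar conservation laws, {\it J. Hyperbolic Differ. Equ.} 11 (2014), 355--435.

\bibitem{BGJ} C. Bourdarias, M. Gisclon and S. Junca, Fractional $BV$ spaces and applications to scalar conservation laws, {\it J. Hyperbolic Differ. Equ.} 11 (2014), 655--677.

\bibitem{CJ} P. Castelli and S. Junca, Smoothing effect in $BV_\Phi$ for entropy solutions of scalar conservation laws, {\it J. Math. Anal. Appl.} 451 (2017), 712--735.

\bibitem{Ch83} K. S. Cheng, The space $BV$ is not enough for hyperbolic conservation laws, {\it J. Math. Anal. Appl.} 91 (1983), 559--561.

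\bibitem{Ch86} K. S. Cheng, A regularity theorem for a nonconvex scalar conservation law, {\it J. Differential Equations} 61 (1986), 79--127.

\bibitem{Da72} C. M. Dafermos, Polygonal approximations of solutions of the initial value problem for a conservation law, {\it J. Math. Anal. Appl.} 38 (1972), 33--41.

\bibitem{Da85} C. M. Dafermos, Regularity and large time behaviour of solutions of a conservation law without convexity, {\it Proc. Roy. Soc. Edinburgh Sect. A} 99 (1985), 201--239.

\bibitem{DR} C. De Lellis and T. Rivi\`ere, The rectifiability of entropy measures in one space dimension, {\it J. Math. Pures Appl.} 82 (2003), 1343--1367.

\bibitem{Ho} D. Hoff, The sharp form of Ole\u{\i}nik's entropy condition in several space variables, {\it Trans. Amer. Math. Soc.} 276 (1983), 707--714.

\bibitem{HR} H. Holden and N. H. Risebro, {\it Front Tracking for Hyperbolic Conservation Laws}, 2nd ed., Springer, 2015.

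\bibitem{Kr} S. N. Kru\v{z}kov, First order quasilinear equations in several independent variables, {\it Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{Lax} P. D. Lax, Hyperbolic systems of conservation laws II, {\it Comm. Pure Appl. Math.} 10 (1957), 537--566.

\bibitem{Liu} T.-P. Liu, The deterministic version of the Glimm scheme, {\it Comm. Math. Phys.} 57 (1977), 135--148.

\bibitem{Ma} E. Marconi, Regularity estimates for scalar conservation laws in one space dimension, {\it J. Hyperbolic Differ. Equ.} 15 (2018), 623--691; arXiv:1708.07687.

\bibitem{MO} J. Musielak and W. Orlicz, On generalized variations I, {\it Studia Math.} 18 (1959), 11--41.

\bibitem{Ol} O. A. Ole\u{\i}nik, Discontinuous solutions of non-linear differential equations, {\it Uspehi Mat. Nauk} 12 (1957), no. 3, 3--73.

\bibitem{Ri} T. J. Rivlin, {\it Chebyshev Polynomials}, 2nd ed., Wiley, 1990.

\bibitem{Vo} A. I. Vol'pert, Spaces $BV$ and quasilinear equations, {\it Mat. Sb.} 73 (1967), 255--302.

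\end{thebibliography}
\end{document}
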